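\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Cour}[1]{[\![#1]\!]}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ann}{Ann}

\title[Universality of generalized reduction]{Generalized complex manifolds as reductions of a symplectic vector space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every generalized complex manifold, of any type and with any \v{S}evera class, is a coisotropic reduction of a standard symplectic vector space, whose dimension depends only on that of the manifold. We also determine, up to passing to vector bundles, the constraint manifolds along which such a reduction can take place: beyond a condition of fiberwise linear algebra, the \v{S}evera class is the only obstruction. The proof goes through a generalized complex version of symplectic realizations.
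\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generalized complex structures \cite{Gu,Hi} interpolate between symplectic and complex structures. They live on exact Courant algebroids, which may be twisted by a class in degree three, and their type can jump from point to point. Even locally they are as varied as holomorphic Poisson structures \cite{Ba}, so the theory has no Darboux model.

The reduction of these structures by symmetries was studied in \cite{BCG,LT,SX}. Bursztyn, Cattaneo, Mehta and Zambon \cite{BCMZ} derived a more general procedure, which needs no group action, from coisotropic reduction in graded symplectic geometry. A reduced structure need not have the type of the original one \cite{BCG}, and one is led to ask how much of generalized complex geometry is reached by reducing its simplest example. In ordinary symplectic geometry the answer is the theorem of Gotay and Tuynman \cite{GT}: every symplectic manifold whose class has finite integral rank is a reduction of some $\R^{2m}$.

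The purpose of this paper is to prove that generalized reduction reaches everything.

\begin{thmA}[Universality]
For each $n$ there is an $m$ such that every connected generalized complex manifold of dimension $2n$, together with its exact Courant algebroid, is a coisotropic reduction of the standard symplectic vector space $\R^{2m}$.
\end{thmA}

Reduction is meant in the sense of \cite[\S 6.3, \S 7.1]{BCMZ}, recalled in \S\ref{subsec:data}. Since reduced structures are integrable, a generalized almost complex structure is integrable if and only if it arises in this way. Complex directions, type change and twisting can thus all be produced from one constant symplectic form, by the choice of a constraint.

\subsection*{Statements of results and outline of the paper}

\subsubsection*{Realizations}
In \S\ref{sec:real} we translate the problem into one about complex 2-forms. Let $L$ be the $+i$-eigenbundle of a generalized complex structure $\J$ on $M$, twisted by a closed 3-form $H$. A \emph{realization} of $L$ is a submersion $p\colon N\to M$ with a complex 2-form $\Omega$ that has the properties in the right-hand column below, where $F=\ker dp$. Proposition~\ref{prop:dict} matches them with the properties of reduction data $(N,K,F,\nabla)$ in a symplectic manifold $W$.

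\medskip
{\small
\begin{center}
\begin{tabular}{|c|c|}
\hline
the reduced Courant algebroid is twisted by $H$ & $d\Omega=-p^*H$\\
\hline
$\J_W(K)=K$ & $F_\C\cap\ker\Omega$ and its conjugate span $F_\C$\\
\hline
$\J_W$ reduces to $\J$ & $\gr(\Omega)$ pushes forward to $L$\\
\hline
\end{tabular}
\end{center}}
\medskip

The last two conditions make sense for a 2-form on a vector bundle, and they define \emph{linear realizations}. A linear realization has an underlying symplectic vector bundle, and we call it \emph{polarized} if this bundle stably admits a lagrangian subbundle. Theorem~A is deduced in \S\ref{sec:univ} from the following more precise result.

\begin{thmB}
Let $\pi\colon P\to M$ be a surjective submersion with connected fibers. The following are equivalent:
\begin{itemize}
\item[(a)] $\J$ is a reduction of some $\R^{2m}$ along a map $N\to P\to M$, where $N$ is a vector bundle over $P$;
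\item[(b)] $\pi^*H$ is exact and $\pi^*L$ has a polarized linear realization.
\end{itemize}
\end{thmB}

No invariant of the integrable structure appears in (b), not even the symplectic class when $\J$ is symplectic (Example~\ref{ex:symp}). The \v{S}evera class, on the other hand, can prevent $N\to M$ from being a fiber bundle (Proposition~\ref{prop:nofib}).

\subsubsection*{Gluing}
Local realizations come from Bailey's normal form \cite{Ba}. The main difficulty is to glue them, since the condition that $\gr(\Omega)$ push forward to the same $L$ along a whole fiber does not survive the use of cut-off functions. In \S\ref{sec:spaces} we forget the 2-form and keep only the action of $L$ that it defines. The resulting objects have fiber products. Near a suitable section, the fiber product of two of them is isomorphic to a trivial stabilization of \emph{each} factor, and this allows us to glue (Lemma~\ref{lem:glue}).

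\subsubsection*{Recovering the 2-form}
In \S\ref{sec:exist} we equip the glued space with a 2-form by solving $\bar\partial$-equations on a Stein transversal. We then remove the unwanted part of its kernel, using a linear realization as a guide. The outcome is an existence theorem for realizations (Theorem~\ref{thm:real}).

\begin{remark}
Theorem~\ref{thm:real} is an analogue of the Karasev--Weinstein theorem on symplectic realizations of Poisson manifolds; see \cite{CM}, and \cite{FM,BX} for the real Dirac and holomorphic Poisson cases. The proofs in these references use the flow of a spray, which a complex Dirac structure does not have. The closest earlier work is that of Bailey and Gualtieri \cite{BG}, who assemble Bailey's charts into a holomorphic groupoid over a cover of $M$. The idea of comparing two charts through a third, holomorphic, space is taken from there. Our stabilizations are modeled on those of generating families \cite{Ho}, and the final passage to $\R^{2m}$ is in the spirit of \cite{GT}. \hfill$\diamond$
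\end{remark}

\begin{remark}
The theorems describe generalized complex structures that are given. They do not decide which closed manifolds carry one, and we prove no analogue for generalized K\"ahler structures. The submanifold $N\subset\R^{2m}$ is embedded, but we do not claim that it is closed. \hfill$\diamond$
\end{remark}

\subsection*{Notation and conventions}
Manifolds are smooth, Hausdorff and second countable, and $M$ is connected. For a closed real 3-form $H$ we denote by $E_H$ the bundle $TM\oplus T^*M$ with its usual pairing and the bracket
$$
\Cour{X+\alpha,Y+\beta}=[X,Y]+\pounds_X\beta-i_Yd\alpha+i_Yi_XH .
$$
Every exact Courant algebroid has this form. A 2-form $B$ gives an isomorphism $e^B\colon E_{H+dB}\to E_H$, $X+\alpha\mapsto X+\alpha+i_XB$.

A generalized complex structure $\J$ on $E_H$ is equivalent to its $+i$-eigenbundle $L$, a complex Dirac structure with $L\cap\overline L=0$. For a symplectic form $\omega$ we have $L=\gr(-i\omega)$. For a submersion $\pi$ we write
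$$
\pi^!L=\{X+\pi^*\alpha \mid d\pi(X)+\alpha\in L\},
$$
which is a complex Dirac structure in $E_{\pi^*H}$. We use the same notation for surjective maps of vector bundles. A complex vector bundle is identified with the $(1,0)$-part of its complexification.

\section{Reduction and realizations}\label{sec:real}

\subsection{Reduction data}\label{subsec:data}

Let $(W,\omega_W)$ be a symplectic manifold, with generalized complex structure $\J_W$ and eigenbundle $L_W$. Consider a submanifold $\iota\colon N\hookrightarrow W$, a surjective submersion $p\colon N\to M$ with connected fibers, and a real 2-form $B$ on $N$ with $dB=p^*H$. Set $F=\ker dp$ and
$$
K=\{X+\xi\in (TW\oplus T^*W)|_N \mid X\in F,\ \iota^*\xi=i_XB\}.
$$
Then $K$ is isotropic, and $K^\perp$ consists of the elements $X+\xi$ with $X\in TN$ and $\iota^*\xi=i_XB+p^*\alpha$ for some $\alpha\in T^*M$. The map $X+\xi\mapsto dp(X)+\alpha$ identifies $K^\perp/K$ with $p^*E_H$. Let $\nabla$ be the $F$-connection on $K^\perp/K$ for which pullbacks of sections are flat.

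The quadruple $(N,K,F,\nabla)$ is a set of geometric coisotropic data in the sense of \cite{BCMZ}, with $F$ simple and $\nabla$ of trivial holonomy. The anchor maps $K^\perp$ onto $TN$ and $K$ onto $F$. Sections that represent flat sections of $K^\perp/K$ restrict to $N$ as $e^B(X+p^*\alpha)$, with $X$ projectable. Since $e^B$ takes the $p^*H$-twisted bracket to the standard one, the reducibility conditions of \cite[\S 6.2]{BCMZ} hold, and the reduced Courant algebroid is $E_H$.

Following \cite[\S 7.1]{BCMZ}, we say that $\J$ is the \emph{reduction of $W$ along $(N,p,B)$} if $\J_W(K)=K$ and the endomorphism induced by $\J_W$ on $K^\perp/K=p^*E_H$ is $p^*\J$.

\subsection{Realizations}

\begin{defi}\label{def:lin}
Let $T$ be a real vector bundle and $L\subset (T\oplus T^*)_\C$ a lagrangian subbundle. A \emph{linear realization} of $L$ is a surjective map of real vector bundles $p\colon U\to T$, with kernel $F$, together with a section $\Omega$ of $\wedge^2U^*_\C$ such that
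\begin{itemize}
\item[(i)] $Z:=F_\C\cap\ker\Omega$ has constant rank and $Z+\overline Z=F_\C$;
\item[(ii)] $L=\{p(X)+\alpha\mid X\in U_\C,\ i_X\Omega=p^*\alpha\}$.
\end{itemize}
It is \emph{strict} if $Z\cap\overline Z=0$. In that case $F$ is a complex vector bundle with $F^{0,1}=Z$. We always write $\omega=-\mathrm{Im}\,\Omega$.
\end{defi}

The right-hand side of (ii) is isotropic, so (ii) holds as soon as it contains $L$.

\begin{lemma}\label{lem:ker}
If $L\cap\overline L=0$, then $(\ker\omega)_\C=Z\cap\overline Z$. In particular, $\ker\omega$ has constant rank $2\rank Z-\rank F$.
\end{lemma}

\begin{proof}
Real vectors in $Z$ lie in $\ker\omega$. Conversely, let $X\in\ker\omega$ be real. The covector $i_X\Omega$ is real and vanishes on $Z$, so it vanishes on $Z+\overline Z=F_\C$. Hence $i_X\Omega=p^*\alpha$ with $\alpha$ real, and $p(X)+\alpha\in L\cap\overline L=0$. This says that $X\in Z$.
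\end{proof}

When $L\cap\overline L=0$, we call $U/\ker\omega$ the \emph{symplectic bundle} of the linear realization. A symplectic vector bundle is \emph{stably polarizable} if its sum with a trivial one is isomorphic to $\Lambda\oplus\Lambda^*$ for a real vector bundle $\Lambda$. A linear realization is \emph{polarized} if its symplectic bundle is stably polarizable.

\begin{lemma}\label{lem:stages}
Let $\pi\colon T'\to T$ be surjective, and suppose that $L\cap\overline L=0$.
\begin{itemize}
\item[(a)] If $(p\colon U\to T',\Omega)$ is a strict linear realization of $\pi^!L$, then $(\pi\circ p,\Omega)$ is a linear realization of $L$.
\item[(b)] For every linear realization of $L$ there is one obtained as in (a) with the same symplectic bundle.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Condition (ii) is clear. Since $(\ker\pi)_\C\subset\pi^!L$, the map $p$ sends $Z'=(\ker\pi p)_\C\cap\ker\Omega$ onto $(\ker\pi)_\C$, with kernel $F^{0,1}$. So $Z'$ has constant rank and $Z'+\overline{Z'}=(\ker\pi p)_\C$.

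(b) By Lemma~\ref{lem:ker}, $\Omega$ descends to a strict linear realization on $U/\ker\omega$. Its pullback to $(U/\ker\omega)\times_TT'$ is a strict linear realization of $\pi^!L$.
\end{proof}

\begin{defi}
A \emph{(strict) realization} of a complex Dirac structure $L$ in $E_H$ is a surjective submersion $p\colon S\to M$ with a complex 2-form $\Omega$ such that $d\Omega=-p^*H$ and $(dp,\Omega)$ is a (strict) linear realization of $p^*L$.
\end{defi}

As $H$ is real, $\omega$ is closed. The pullback of a realization along a surjective submersion $S'\to S$ is again a realization.

\begin{prop}\label{prop:dict}
The structure $\J$ is the reduction of $W$ along $(N,p,B)$ if and only if $N$ is coisotropic and $\Omega=-B-i\,\iota^*\omega_W$ makes $p$ a realization of $L$.
\end{prop}

\begin{proof}
The anchor identifies $K_\C\cap L_W$ with $Z$. It identifies $K^\perp_\C\cap L_W$ with the set of $X\in T_\C N$ such that $i_X\Omega=p^*\alpha$ for some $\alpha$, and the image of such an element in $p^*E_H$ is $dp(X)+\alpha$. Hence, when $K$ is $\J_W$-invariant, the induced endomorphism is $p^*\J$ exactly when condition (ii) of Definition~\ref{def:lin} holds.

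Suppose that $K$ is invariant. It contains $\Ann(TN)$, so it contains $\J_W(\Ann(TN))=TN^{\omega_W}$, and $N$ is coisotropic. Moreover $K_\C$ is the direct sum of $K_\C\cap L_W$ and its conjugate. Applying the anchor gives (i).

Conversely, suppose that $N$ is coisotropic and $\Omega$ is a realization. The codimension of $N$ is the rank of $\ker\omega$, so Lemma~\ref{lem:ker} gives
$$
\rank K=\mathrm{codim}\,N+\rank F=2\rank Z .
$$
Thus $K_\C\cap L_W$ and its conjugate span $K_\C$, and $K$ is invariant.
\end{proof}

\begin{ex}[Local realizations]\label{ex:local}
Bailey's theorem \cite{Ba}, which builds on \cite{AB}, states that every point of a generalized complex manifold has a neighborhood $M_1\times M_2$ and a 2-form $b_0$ on it, with $db_0=H$, such that
$$
e^{b_0}L=\gr(-i\omega_1)\times L_\sigma,\qquad
L_\sigma=T^{0,1}\oplus\{\sigma(\alpha)+\alpha\mid\alpha\in T^{*1,0}\}.
$$
Here $(M_1,\omega_1)$ is symplectic and $(M_2,\sigma)$ is holomorphic Poisson. There is a holomorphic symplectic manifold $(S_2,\Omega_2)$, of twice the dimension of $M_2$, with a holomorphic Poisson submersion onto $M_2$ (see, e.g., \cite{BX}). For the appropriate sign of $\Omega_2$, this is a strict realization of $L_\sigma$. So $M_1\times S_2$, with the form $-i\omega_1+\Omega_2-p^*b_0$, is a strict realization of $L$ over $M_1\times M_2$. \hfill$\diamond$
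\end{ex}

\subsection{Coisotropic embeddings in $\R^{2m}$}

We will use the following observation. \emph{If $\nu\oplus\nu'$ is a trivial symplectic bundle and $\nu'$ is stably polarizable, then so is $\nu$.} Indeed, we may assume that $\nu'=\Lambda\oplus\Lambda^*$. Choose $\Lambda'$ with $\Lambda\oplus\Lambda'$ trivial. Then $\nu\oplus\nu'\oplus(\Lambda'\oplus\Lambda'^*)$ is both the sum of $\nu$ with a trivial bundle and the sum of $\Lambda'\oplus\Lambda'^*$ with a trivial bundle.

\begin{lemma}\label{lem:embed}
Let $\omega$ be an exact 2-form of constant rank on $S$, with $TS/\ker\omega$ stably polarizable. Then there are a vector bundle $N\to S$ and a coisotropic embedding $N\hookrightarrow\R^{2m}$ which induces on $N$ the pullback of $\omega$.
\end{lemma}

\begin{proof}
Choose an embedding $x\colon S\to\R^m$ and write a primitive of $\omega$ as $\sum y_j\,dx_j$. Then $(x,y)$ embeds $(S,\omega)$ in $\R^{2m}$. Let $C=\ker\omega$, and let $\nu=TS^\perp/C$ be the symplectic normal bundle, where $\perp$ denotes the symplectic orthogonal. The sum $TS/C\oplus(C\oplus C^*)\oplus\nu$ is trivial. After increasing $m$, we may therefore assume that $\nu\cong\Lambda\oplus\Lambda^*$.

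The pullback of $\omega$ to the total space of $\Lambda$ is closed and has constant rank, so $\Lambda$ embeds coisotropically in a symplectic manifold $W$ \cite{Go}. The symplectic normal bundle of the zero section $S\subset W$ has $\Lambda$ as a lagrangian subbundle, and hence is isomorphic to $\nu$. Two embeddings of $(S,\omega)$ with isomorphic symplectic normal bundles have symplectomorphic neighborhoods, by the constant rank embedding theorem \cite{Ma}, \cite[Thm.~2.2]{SL}. So an open disc bundle in $\Lambda$, of variable radius, embeds coisotropically in $\R^{2m}$. It is diffeomorphic to $\Lambda$ over $S$.
\end{proof}

\section{Spaces with an action of a complex Dirac structure}\label{sec:spaces}

Throughout this section $L$ is a complex Dirac structure in the \emph{untwisted} Courant algebroid of a manifold $P$. We assume that it is \emph{elliptic}, meaning that $L+\overline L$ projects onto $T_\C P$.

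\subsection{$L$-spaces}

\begin{defi}\label{def:space}
An \emph{$L$-space} over an open set $O\subseteq P$ consists of a surjective submersion $p\colon S\to O$, with vertical bundle $F$, an involutive subbundle $D\subset T_\C S$, and a bundle map $a\colon D\to p^*T_\C^*P$, such that:
\begin{itemize}
\item[(S1)] $X\mapsto dp(X)+a(X)$ maps $D$ onto $p^*L$, and its kernel $F^{0,1}$ satisfies $F_\C=F^{0,1}\oplus\overline{F^{0,1}}$;
\item[(S2)] near each point of $S$ there is a closed complex 2-form $\Omega$ with $i_X\Omega=p^*a(X)$ for all $X\in D$.
\end{itemize}
Forms as in (S2) are called \emph{adapted}. Functions annihilated by $D$ are called \emph{holomorphic}.
\end{defi}

By (S1) and ellipticity, $D+\overline D=T_\C S$. An adapted form satisfies condition (ii) of Definition~\ref{def:lin}, and its kernel contains $F^{0,1}$. Hence
\begin{equation}\label{eq:strict}
\text{an adapted form is a strict realization}\iff F^{1,0}\cap\ker\Omega=0 .
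\end{equation}
This is an open condition. We will use three constructions of $L$-spaces.

\begin{ex}[Strict realizations]\label{ex:strict}
A strict realization of $L$ is an $L$-space, with $D=\{X\mid i_X\Omega\in p^*T^*_\C P\}$ and $a$ defined by $i_X\Omega=p^*a(X)$. The bundle $D$ is involutive because it is the projection of $\gr(\Omega)\cap p^!L$, which is an intersection of Dirac structures and has constant rank. \hfill$\diamond$
\end{ex}

\begin{ex}[Fiber products]\label{ex:product}
Let $S$ and $S'$ be $L$-spaces over $O$ and $O'$. On $S''=S\times_PS'$, let $D''$ consist of the pairs $(X,X')\in D\times D'$ with the same image in $L$. This is a subbundle satisfying (S1). If $\Omega$ and $\Omega'$ are adapted forms, then $D''$ is the intersection of $\ker(\Omega-\Omega')$ with the preimages of $D$ and $D'$, so it is involutive. The pullback of $\Omega$ is adapted. Thus $S''$ is an $L$-space over $O\cap O'$. \hfill$\diamond$
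\end{ex}

\begin{ex}[Stabilizations]\label{ex:stab}
The product $S\times\C^k$, with the distribution $D\oplus T^{0,1}\C^k$, is an $L$-space. More generally, let $q\colon S\to Y$ be a submersion to a complex manifold with $D=dq^{-1}(T^{0,1}Y)$, and let $V\to Y$ be a holomorphic vector bundle. Then $S\times_YV$, with the preimage of $T^{0,1}V$ and the pullback of $a$, is an $L$-space. Adapted forms pull back to adapted forms, and they remain adapted if one adds a closed holomorphic 2-form on the total space of $V$. \hfill$\diamond$
\end{ex}

\subsection{Stein transversals}

A smooth section $z\colon O\to S$ of an $L$-space is \emph{good} if there is a holomorphic map $g$ to $\C^k$, defined near $\Sigma=z(O)$, which embeds $\Sigma$ in $\R^k$. Any section becomes good in $S\times\C^k$, once it is paired with an embedding $O\to\R^k$.

\begin{lemma}\label{lem:stein}
Let $z$ be a good section. After shrinking $S$ around $\Sigma$, there is a submanifold $Y\subset S$ containing $\Sigma$, with the structure of a Stein manifold, such that $S$ is an open disc bundle $q\colon S\to Y$ and $D=dq^{-1}(T^{0,1}Y)$.
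\end{lemma}

\begin{proof}
Since $D$ is involutive and $D+\overline D=T_\C S$, the complex Frobenius theorem \cite{Ni} provides local coordinates $(t,y)\in\R^r\times\C^d$ in which $D$ is spanned by the $\partial_t$ and the $\partial_{\bar y}$. So $R=D\cap TS$ is tangent to a transversely holomorphic foliation.

The differential of $g$ kills $D$ and is injective on $T_\C\Sigma$, hence $T_\C\Sigma\cap D=0$. We can therefore choose a submanifold $Y\supset\Sigma$ with $TY\oplus R=TS$ along $Y$. It is a complex manifold, in which $\Sigma$ is closed and totally real. Such a submanifold has a basis of Stein neighborhoods \cite[\S 3.5]{Fo}, so we may take $Y$ to be Stein. The leafwise exponential map $R|_Y\to S$ gives the required tubular neighborhood.
\end{proof}

\begin{lemma}\label{lem:approx}
In the setting of Lemma~\ref{lem:stein}:
\begin{itemize}
\item[(a)] every continuous function on $\Sigma$ can be approximated, in the strong $C^0$ topology, by functions $c\circ g$ with $c$ holomorphic near $g(\Sigma)\subset\C^k$;
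\item[(b)] every complex vector bundle on $\Sigma$ is isomorphic to the restriction of a holomorphic vector bundle on a neighborhood of $\Sigma$ in $Y$;
\item[(c)] every continuous section along $\Sigma$ of a holomorphic vector bundle can be approximated, in the same topology, by sections that are holomorphic near $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $g(\Sigma)$ is closed in an open subset of $\R^k$. Continuous functions on an open subset of $\R^k$ are strongly approximated by real-analytic ones \cite{Wh}, and these extend holomorphically. This proves (a).

For (b), write the bundle as the image of a matrix of orthogonal projections, approximate the entries by (a), and take the spectral projection for the eigenvalues near $1$.

For (c), note that on a Stein neighborhood the bundle is spanned by finitely many holomorphic sections. Write the given section as a combination of these with continuous coefficients, and apply (a).
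\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
If there are $L$-spaces with sections over $O$ and over $O'$, then there is one over $O\cup O'$.
\end{lemma}

\begin{proof}
Denote them by $(S,z)$ and $(S',z')$. We may assume that both sections are good, with maps $g$ and $g'$. By Lemma~\ref{lem:approx}(b) and Example~\ref{ex:stab}, we may stabilize by complementary bundles so that the complex vector bundles $z^*F$ and $z'^*F'$ are trivial. Let $d$ and $d'$ be their ranks. Consider $S''=S\times_PS'$, with the section $z''=(z,z')$ over $O\cap O'$.

\smallskip
\noindent{\bf Claim:} \emph{A neighborhood of $z''$ is isomorphic, as an $L$-space, to an open subset of $S\times\C^{d'}$, and also to an open subset of $S'\times\C^d$.}
\smallskip

The pullback of $g$ shows that $z''$ is good. By Lemma~\ref{lem:stein}, and since Stein manifolds immerse holomorphically in affine space, there are holomorphic functions $h_1,\dots,h_l$ near $z''$ whose differentials span $\Ann(D'')$.

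Regard $F'$ as the vertical bundle of $\mathrm{pr}\colon S''\to S$. A vector $(0,X')$ lies in $D''$ exactly when $X'\in D'$ has zero image in $L$. So $D''\cap F'_\C=F'^{0,1}$, and the restrictions $dh_j|_{F'}$ span the complex dual of $F'$. Since $F'$ is trivial along $z''$, there are continuous functions $c_{ij}$ along $z''$ such that the forms $\sum_jc_{ij}\,dh_j|_{F'}$, for $1\le i\le d'$, are a coframe. This is an open condition, so by Lemma~\ref{lem:approx}(a) we may take the $c_{ij}$ to be holomorphic functions of $g$. Put
$$
\phi_i=\sum_j c_{ij}(g)\,h_j .
$$
These functions are holomorphic. Because $g$ is constant on the fibers of $\mathrm{pr}$, we have $d\phi_i|_{F'}=\sum_jc_{ij}(g)\,dh_j|_{F'}$. Hence $(\mathrm{pr},\phi)\colon S''\to S\times\C^{d'}$ is an open embedding near $z''$. It maps $D''$ into $D\oplus T^{0,1}\C^{d'}$, which has the same rank, and it respects $p$ and $a$. This proves the first half of the claim. The second half follows in the same way, using $g'$.

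\smallskip
The claim gives an isomorphism $\psi$, over $O\cap O'$, from a neighborhood of a section $(z,f)$ of $S\times\C^{d'}$ to a neighborhood of a section $(z',f')$ of $S'\times\C^d$. After shrinking $O$ and $O'$ without changing their union, we may extend the functions $f$ and $f'$ smoothly to $O$ and $O'$.

Identify neighborhoods of the two extended sections, fiberwise, with neighborhoods of zero in their vertical bundles, and glue these bundles by the vertical derivative of $\psi$. We obtain a vector bundle $Q$ over $O\cup O'$, with $L$-space structures near the zero sections of $Q|_O$ and $Q|_{O'}$. They are related by $\psi$, which is now tangent to the identity along the zero section.

Let $(1-\chi,\chi)$ be a partition of unity subordinate to $(O,O')$. Define
$$
e=(1-\chi)\,\mathrm{id}+\chi\,\psi^{-1}\ \text{ over } O,\qquad e'=\psi\circ e\ \text{ over } O',
$$
where $e'$ is extended by the identity over $O'\setminus O$. Both are fiber-preserving diffeomorphisms near the zero section. The pullbacks of the two structures by $e$ and $e'$ have the same germ along the zero section over $O\cap O'$. They therefore define an $L$-space structure on a neighborhood of the zero section of $Q$.
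\end{proof}

\begin{prop}\label{prop:global}
If $L$ has a strict realization near each point of $P$, and these realizations have bounded dimension, then there is an $L$-space over $P$ with a good section.
\end{prop}

\begin{proof}
By Example~\ref{ex:strict}, $P$ is covered by open sets carrying $L$-spaces with sections. Multiplying by factors $\C^k$, we may give all of these the same dimension. The cover has a refinement which is a union of $\dim P+1$ families of pairwise disjoint open sets. Each family yields one $L$-space with a section. Apply Lemma~\ref{lem:glue} $\dim P$ times, and then stabilize to make the section good.
\end{proof}

\section{Existence of realizations}\label{sec:exist}

\subsection{Exact adapted forms}
We keep the assumptions of \S\ref{sec:spaces}.

\begin{lemma}\label{lem:exact}
An $L$-space has an exact adapted form on a neighborhood of any good section.
\end{lemma}

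\begin{proof}
Let $q\colon S\to Y$ be as in Lemma~\ref{lem:stein}. After shrinking the discs, there are a locally finite open cover $\{Y_j\}$ of $Y$ and adapted forms $\Omega_j$ on $q^{-1}(Y_j)$. The differences $\Omega_j-\Omega_k$ are closed and annihilated by $D$, so they are pullbacks of holomorphic 2-forms. A partition of unity on $Y$ gives smooth $(2,0)$-forms $\eta_j$ on $Y_j$ such that the forms $\Omega_j-q^*\eta_j$ agree on overlaps. Let $\Omega'$ be the resulting form, and let $\gamma$ be its restriction to $Y$. Then $d\Omega'=q^*d\gamma$, and $d\gamma=-d\eta_j$ has type $(3,0)+(2,1)$.

The Dolbeault groups $H^{0,2}(Y)$ and $H^{1,1}(Y)$ vanish, because $Y$ is Stein. As $\bar\partial\gamma^{0,2}=0$, we can write $\gamma^{0,2}=\bar\partial\lambda^{0,1}$. The $(1,1)$-part of $\gamma-d\lambda^{0,1}$ is then $\bar\partial$-closed, so it equals $\bar\partial\lambda^{1,0}$ for some $\lambda^{1,0}$. Hence $\gamma=d\lambda+\eta$, with $\eta$ of type $(2,0)$.

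The form $\Omega=\Omega'-q^*\eta$ is closed. It differs from $\Omega_j$ by a form annihilated by $D$, so it is adapted. It is exact, since its restriction to the deformation retract $Y$ is $d\lambda$.
\end{proof}

\subsection{The realization theorem}
We return to a generalized complex structure $L$ in $E_H\to M$.

\begin{thm}\label{thm:real}
Let $\pi\colon P\to M$ be a surjective submersion such that $\pi^*H$ is exact. Suppose that $\pi^*L$ has a linear realization, with symplectic bundle $\nu_0$. Then there are a vector bundle $S\to P$ and a 2-form $\Omega$ on $S$ such that:
\begin{itemize}
\item[(a)] $\Omega$ makes $S\to P\to M$ a realization of $L$, and $\omega$ is exact;
\item[(b)] along the zero section, $TS/\ker\omega\cong\nu_0\oplus I\oplus I^*$ for a real vector bundle $I$.
\end{itemize}
If $\pi$ is the identity map, then $\omega$ is symplectic.
\end{thm}

\begin{proof}
Write $\pi^*H=db$ with $b$ real, and set $L_P=e^b\pi^!L$. This is an elliptic complex Dirac structure in the untwisted Courant algebroid of $P$. Pulling back the realizations of Example~\ref{ex:local} to $P$ and adding $b$, we get local strict realizations of $L_P$ of bounded dimension. By Proposition~\ref{prop:global} and Lemmas~\ref{lem:stein} and~\ref{lem:exact}, there is an $L_P$-space $S$ over $P$ with a good section $z$, a map $q\colon S\to Y$, and an exact adapted form $\Omega$. It remains to achieve \eqref{eq:strict}.

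By Lemma~\ref{lem:stages}(b), again after adding $b$, the hypothesis gives a strict linear realization $(U_0\to TP,\Omega_0)$ of $L_P$ with $U_0/\ker\omega_0=\nu_0$. Let $F_0$ be its vertical bundle, and define $D_0\subset (U_0)_\C$ as in Example~\ref{ex:strict}. Write
$$
U=z^*TS,\qquad T=U_\C/D=T^{1,0}Y|_\Sigma ,
$$
and denote by $[X]\in T$ the class of $X\in U_\C$.

\smallskip
\noindent{\bf Step 1.} \emph{We may assume that there is a surjection $\tau\colon U\to U_0$ over $TP$ that maps $D$ to $D_0$, compatibly with their maps to $L_P$.}

Form the linear fiber product $U_1=U\times_{TP}U_0$, with $D_1=D\times_{L_P}D_0$ and $T_1=(U_1)_\C/D_1$. Since $D_1\to D$ is onto with kernel $F_0^{0,1}$, there is an exact sequence of complex vector bundles
$$
0\to F_0\to T_1\to T\to 0 .
$$
A complex linear retraction $T_1\to F_0$ gives an isomorphism $U_1\cong U\oplus F_0$ that takes $D_1$ to $D\oplus F_0^{0,1}$. By Lemma~\ref{lem:approx}(b), after shrinking $Y$ we may extend $F_0$ to a holomorphic bundle $V_0\to Y$. Then $(U_1,D_1)$ is what the $L_P$-space $S\times_YV_0$ looks like along the good section $(z,0)$. Replace $S$, $Y$ and $\Omega$ by $S\times_YV_0$, $V_0$ and the pullback of $\Omega$, and let $\tau$ be the projection $U_1\to U_0$.

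\smallskip
\noindent{\bf Step 2.} \emph{A linear model.}

The map $\tau$ is complex linear on $F$, so $G=\ker\tau$ is a complex subbundle of $F$. An element of $G_\C\cap D$ has zero image in $L_P$, so it lies in $F^{0,1}$. Hence $G\to T$ is injective, and we choose a complex linear left inverse $\kappa\colon T\to G$. The form $\tau^*\Omega_0-\Omega$ is annihilated by $D$, so it defines a section $\theta$ of $\wedge^2T^*$.

Consider $U^+=U\oplus T\oplus T^*\oplus G^*$, with vertical bundle $F^+=F\oplus T\oplus T^*\oplus G^*$. For vectors $\xi=(X,w,u,v)$ and $\xi'=(X',w',u',v')$, define
\begin{equation}\label{eq:model}
\begin{split}
\Omega^+(\xi,\xi')={}&\Omega(X,X')+\theta(w,w')+u([X']-w')-u'([X]-w)\\
&+v(\kappa[X'])-v'(\kappa[X]).
\end{split}
\end{equation}
We claim that $(F^+)^{1,0}\cap\ker\Omega^+=0$. Let $\xi$ be in this intersection. Varying $u'$ and $v'$ gives $w=[X]$ and $\kappa[X]=0$. Pairing with $\xi'=(X',[X'],0,0)$ then gives
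$$
\Omega_0(\tau X,\tau X')+v(\kappa[X'])=0\qquad\text{for all } X'\in U_\C .
$$
Taking $X'\in G^{1,0}$, we find that $v=0$. So $\tau X\in F_0^{1,0}\cap\ker\Omega_0=0$, that is, $X\in G^{1,0}$. Therefore $X=\kappa[X]=0$ and $w=0$. Varying $w'$ finally gives $u=0$. Thus $\Omega^+$ is a strict linear realization of $L_P$.

Let $I$ be the real bundle underlying $T^*\oplus G^*\subset U^+$. It is isotropic for $\omega^+=-\mathrm{Im}\,\Omega^+$, and it meets $\ker\omega^+$ trivially, because $[X']-w'$ and $\kappa[X']$ take arbitrary independent values on real vectors. Its orthogonal is $I^\perp=\{w=[X],\ \kappa[X]=0\}$. On $I^\perp$ the form $\Omega^+$ equals $\tau^*\Omega_0$, and $\tau$ identifies $I^\perp/I$ with $U_0$. Hence
\begin{equation}\label{eq:bundle}
U^+/\ker\omega^+\cong\nu_0\oplus I\oplus I^* .
\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{Realizing the model by an exact form.}

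By Lemma~\ref{lem:approx}, after shrinking $Y$ to a smaller Stein neighborhood of $\Sigma$, we may extend $G$ holomorphically and replace $\theta$ and $\kappa$ by holomorphic approximations. We take these so close that $(F^+)^{1,0}\cap\ker\Omega^+=0$ along the whole segment from the old coefficients to the new ones. Formula \eqref{eq:model} then gives a path of strict linear realizations of $L_P$. The rank of $\ker\omega^+$ is constant along this path by Lemmas~\ref{lem:ker} and~\ref{lem:stages}(a), so \eqref{eq:bundle} remains true.

Let $V=TY\oplus T^*Y\oplus G^*$, with fiber coordinates $(w,u,v)$. Choose a holomorphic connection $\nabla$ on $TY$, which exists because $Y$ is Stein, and let $dy$ denote the differential of the projection $V\to Y$. Define an exact holomorphic 2-form on the total space of $V$ by
$$
\Theta=d\Big(\tfrac12\,\theta(w,\nabla w)+u(dy-\nabla w)+v(\kappa\,dy)\Big).
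$$
The form $\Omega+\Theta$ on $S\times_YV$ is exact and adapted (Example~\ref{ex:stab}), and along the section $(z,0)$ it is given by \eqref{eq:model}. By \eqref{eq:strict}, it is a strict realization of $L_P$ on a neighborhood of that section. We may take this neighborhood to be diffeomorphic, over $P$, to a vector bundle.

Subtracting the pullback of the real form $b$ gives a strict realization of $\pi^!L$ with the same imaginary part. By Lemma~\ref{lem:stages}(a), it is a realization of $L$. This proves (a), and (b) is \eqref{eq:bundle}. If $\pi$ is the identity, the realization is strict, and $\omega$ is nondegenerate by Lemma~\ref{lem:ker}.
\end{proof}

\section{Universality}\label{sec:univ}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem B]
Assume (a). The pullback of $H$ to $N$ is $dB$, so $\pi^*H$ is exact. By Proposition~\ref{prop:dict}, $N$ is coisotropic and is a realization of $L$. With $C=\ker\omega$, the bundle $TN/C\oplus(C\oplus C^*)$ is trivial, so $TN/C$ is stably polarizable. Restricting to the zero section gives a polarized linear realization of $\pi^*L$.

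Assume (b). Theorem~\ref{thm:real} gives a realization on a vector bundle $S\to P$, with $\omega$ exact and $TS/\ker\omega$ stably polarizable. Lemma~\ref{lem:embed} gives a vector bundle $N\to S$, coisotropically embedded in some $\R^{2m}$. Since $S$ retracts fiberwise onto $P$, the manifold $N$ is a vector bundle over $P$. In particular, $p\colon N\to M$ has connected fibers. The pullback of $\Omega$ makes $p$ a realization of $L$, and $\iota^*\omega_{\R^{2m}}=-\mathrm{Im}\,\Omega$. Put $B=-\mathrm{Re}\,\Omega$. Then $dB=p^*H$, and Proposition~\ref{prop:dict} gives (a).
\end{proof}

To deduce Theorem A, we remove the two obstructions in (b) one at a time.

\begin{lemma}\label{lem:graph}
There is a surjective submersion $P_1\to M$, with connected two-dimensional fibers, such that $P_1$ has the homotopy type of a graph.
\end{lemma}

\begin{proof}
Choose a locally finite cover of $M$ by relatively compact contractible open sets $O_j$, such that the nonempty intersections $O_{jk}=O_j\cap O_k$ are contractible. Consider the graph with a vertex for each $j$ and an edge for each nonempty $O_{jk}$, $j<k$. Thicken it to a surface $\Delta$, covered by open discs $\Delta_j$ and $\Delta_{jk}$, where $\Delta_{jk}$ meets each of $\Delta_j$ and $\Delta_k$ in a disc and there are no other intersections. Let
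$$
P_1=\bigcup_j(O_j\times\Delta_j)\ \cup\ \bigcup_{j<k}(O_{jk}\times\Delta_{jk})\ \subset\ M\times\Delta .
$$
The displayed open sets and their nonempty intersections are contractible, and no three of them meet. By the nerve theorem, $P_1$ is homotopy equivalent to a graph. The fiber over $x$ is a thickening of the complete graph on $\{j\mid x\in O_j\}$, so it is nonempty and connected.
\end{proof}

\begin{lemma}\label{lem:formal}
There is a surjective submersion $P_2\to M$ with connected fibers, of dimension bounded in terms of $\dim M$, such that the pullback of $L$ has a linear realization with trivial symplectic bundle.
\end{lemma}

\begin{proof}
Let $\dim M=2n$. The type $k=\dim(L_x\cap T^*_{x,\C}M)$ is at most $n$, and its parity is constant. Choose $d\in\{n,n+1\}$ of that parity. For $x\in M$, let $Q_x$ be the set of forms $\Omega\in\wedge^2(T_{x,\C}M\oplus\C^d)^*$ such that $\C^d\cap\ker\Omega=0$ and $\gr(\Omega)$ pushes forward to $L_x$. These are the strict linear realizations of $L_x$ on $T_xM\oplus\C^d$ that induce the standard complex structure on $\C^d$.

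The set $Q_x$ is nonempty. Indeed, write $L_x=\{X+\alpha\mid X\in A,\ \alpha|_A=(i_X\varepsilon)|_A\}$, where $\varepsilon$ is a complex 2-form and $A\subset T_{x,\C}M$ is cut out by independent covectors $\alpha_1,\dots,\alpha_k$. Then $Q_x$ contains
$$
\varepsilon+\sum_{j\le k}dw_j\wedge\alpha_j+dw_{k+1}\wedge dw_{k+2}+\dots+dw_{d-1}\wedge dw_d .
$$

Let $\mathbb T=(T_xM\oplus T_x^*M)_\C$, and let $\mathcal G$ be the variety of lagrangian subspaces $\ell\subset\mathbb T\oplus\C^d\oplus(\C^d)^*$ with $\ell\cap\C^d=0$. Reduction by $\C^d$ is a map $r$ from $\mathcal G$ to the lagrangian Grassmannian of $\mathbb T$. It is a submersion, since it is equivariant for the orthogonal group of $\mathbb T$, which is transitive on the target.

The isometries of $\mathbb T\oplus\C^d\oplus(\C^d)^*$ that act trivially on $\C^d$ and on $(\C^d)^\perp/\C^d$ form a connected unipotent group. It preserves the fibers of $r$ and is transitive on the isotropic complements of $(\C^d)^\perp$. Each $\ell\in\mathcal G$ contains such a complement, so it can be moved to $r(\ell)\oplus(\C^d)^*$. The fibers of $r$ are therefore orbits of this group, and they are irreducible. The set $Q_x$ is Zariski open in $r^{-1}(L_x)$, so it is connected.

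Since $r$ is a submersion, the sets $Q_x$ form a manifold $Q$ with a submersion onto $M$. Over $Q$, the pullback of $L$ has a tautological linear realization. Let $P_2\to Q$ be a unitary frame bundle of its symplectic bundle.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $P=P_1\times_MP_2$. The projection $\pi\colon P\to M$ is a surjective submersion with connected fibers. The form $\pi^*H$ is exact by Lemma~\ref{lem:graph}, and $\pi^*L$ has a polarized linear realization by Lemma~\ref{lem:formal}. By Theorem~B, $\J$ is a reduction of some $\R^{2m}$.

It remains to bound $m$. The dimension of $P$ and the rank of the linear realization are bounded in terms of $n$, and so is the number of gluings in Proposition~\ref{prop:global}. The only other choices that affect dimensions are embeddings in euclidean spaces and complements of vector bundles. For a manifold of dimension $s$, these can be taken of dimension $2s+1$ and of rank at most $s$, respectively. So $m$ is bounded in terms of $n$. Finally, $m$ can always be increased by one, by replacing $N$ with $N\times\R\subset\R^{2m}\times\R^2$.
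\end{proof}

\subsection{Examples and obstructions}

\begin{ex}[Holomorphic Poisson manifolds]
Let $L=L_\sigma$ and $H=0$. On the bundle $T^{1,0}M\oplus T^{*1,0}M$, the sum of the canonical 2-form and $\sigma$, regarded with the appropriate sign as a 2-form on the second summand, is a strict linear realization of $L$. The first summand is a lagrangian subbundle. Theorem~B therefore applies with $P=M$. In particular, every complex manifold is a reduction of some $\R^{2m}$ with contractible fibers. \hfill$\diamond$
\end{ex}

\begin{ex}[Symplectic manifolds]\label{ex:symp}
For a symplectic manifold $(M,\omega_M)$, the form $-i\omega_M$ on $TM$ is a linear realization. Taking for $P$ a unitary frame bundle, we obtain a reduction for which $N\to M$ is a fiber bundle, with no assumption on the periods of $\omega_M$. If $TM$ is stably polarizable, as for a torus with a constant symplectic form, then $N$ can be a vector bundle over $M$. For closed $M$ this is impossible in ordinary coisotropic reduction, where the pullback of $\omega_M$ to $N$ must be exact. \hfill$\diamond$
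\end{ex}

\begin{remark}
The linear condition in Theorem~B is not automatic. The hermitian form $\langle\cdot,\bar\cdot\rangle$ splits $L$ into a positive and a negative subbundle $L_\pm$. In a reduction of $W$, the subbundle $Z\cong K_\C\cap L_W$ is null and $Z^\perp/Z\cong p^*L$, so $(L_W)_\pm|_N\cong p^*L_\pm\oplus Z$. For $W=\R^{2m}$, the bundles $p^*L_+$ and $p^*L_-$ must then be stably isomorphic. On the symplectic 2-sphere, $L_+$ and $L_-$ have opposite nonzero degrees, so $N$ cannot be a vector bundle over it. \hfill$\diamond$
\end{remark}

Our last result shows that in Theorem~A one cannot ask for $N\to M$ to be locally trivial.

\begin{prop}\label{prop:nofib}
If $\J$ is a reduction of $\R^{2m}$ along a fiber bundle $p\colon N\to M$, then $\int_{S^3}f^*H=0$ for every smooth map $f\colon S^3\to M$.
\end{prop}

\begin{proof}
Suppose that the integral is nonzero. Since $p^*H=dB$, the generator of $H^3(S^3;\R)$ pulls back to zero on $f^*N$. Let $\Phi$ be the fiber. The Wang sequence of $f^*N\to S^3$ gives a derivation $\delta$ of $H^\bullet(\Phi;\R)$, of degree $-2$, and a class $x\in H^2(\Phi;\R)$ with $\delta x=1$. Then $\delta^k(x^k)=k!$, so $x^k\neq0$ for all $k$. This is impossible, since $\Phi$ is finite-dimensional.
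\end{proof}

For instance, the complex structure of the Hopf surface $S^3\times S^1$ defines a generalized complex structure twisted by the volume form of $S^3$. It is a reduction of a symplectic vector space by Theorem~A, but never along a fiber bundle.

\end{document}
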